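\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Cs}{$C^*$-algebra}
\newcommand{\sh}{$^*$-homomorphism}
\newcommand{\AH}{AH$_0$}
\newcommand{\A}{\mathcal{A}_{[0,1]}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ep}{\varepsilon}

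\begin{document}

\title{Purely infinite $C^*$-algebras: approximate homogeneity\\ and a rational obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that a separable, nuclear, strongly purely infinite \Cs{} is an inductive limit of direct sums of algebras $C_0(Z)\otimes M_k$ if and only if its quotients are projectionless, its ideals satisfy the UCT, and its rational ideal-related $K$-theory is \emph{locally gradable}. A Dixmier--Douady twist shows that the third condition does not follow from the first two.

The spaces $Z$ can be chosen to be graphs exactly when, in addition, every subquotient has vanishing $K_0$ and torsion-free $K_1$. This replaces the ideal-preserving zero homotopy in a theorem of Kirchberg and R\o rdam by a necessary and sufficient condition. We also decide all the implications in a question of theirs.
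\end{abstract}

\section{Introduction}

An \emph{\AH-algebra} is an inductive limit of finite direct sums of algebras $C_0(Z)\otimes M_k$, with $Z$ locally compact Hausdorff. These algebras are stably finite. Nevertheless R\o rdam \cite{Ror} found one, called $\A$, that absorbs the Cuntz algebra $\cO_\infty$. Its ideal lattice is the interval $[0,1]$.

Kirchberg and R\o rdam explained this example by a general theorem \cite[Theorem~5.12]{KR05}. Let $A$ be separable, nuclear and strongly purely infinite, and suppose that $\mathrm{id}_A$ is homotopic to zero through endomorphisms that map every ideal into itself. Then $A$ is an inductive limit of algebras $C_0(\Gamma,v)\otimes M_k$, where $(\Gamma,v)$ is a finite pointed graph. They asked how far the hypothesis is from being necessary.

\begin{question}[{\cite[Question 1.2]{KR05}}]\label{q1}
For a separable, nuclear, stable, $\cO_\infty$-absorbing \Cs{} $A$, which of the following properties imply which?
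\begin{enumerate}
\item[(i)] $A$ has an ideal-preserving zero homotopy.
\item[(ii)] All quotients of $A$ are contractible.
\item[(iii)] No quotient of $A$ contains a non-zero projection.
\item[(iv)] $A$ is an \AH-algebra.
\end{enumerate}
\end{question}

Later work clarified the role of (iii). Gabe \cite{GabeAF} showed that $A$ embeds into $\A$ if and only if its primitive ideal space has no non-empty compact open subset. Bosa, Gabe, Sims and White \cite[Theorem~B]{BGSW} showed that $A$ has finite decomposition rank if and only if it has no simple subquotient, and this is equivalent to (iii). Neither result produces homogeneous subalgebras of $A$. The theorem of Kirchberg and R\o rdam does, but its hypothesis forces the $K$-theory of every ideal to vanish.

The ideals of an \AH-algebra satisfy the Universal Coefficient Theorem (UCT). So the natural guess for the full extent of the theorem is a positive answer to the following.

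\begin{question}\label{q2}
Is a separable, nuclear, $\cO_\infty$-absorbing \Cs{} an \AH-algebra as soon as it has property (iii) and all its ideals satisfy the UCT?
\end{question}

The answer is no, and we find the one remaining obstruction. The rational $K$-theory of the ideals of $A$ forms a diagram of $\Z/2$-graded chain complexes, indexed by the ideal lattice. We call it \emph{locally gradable} if every map from a finite diagram into it factors through a diagram whose grading lifts to $\Z$ (Definition~\ref{def:induced}). Our main result, Theorem~\ref{thm:main}, says that \emph{$A$ is an \AH-algebra if and only if it has property \textup{(iii)}, its ideals satisfy the UCT, and its rational $K$-theory is locally gradable.} In particular torsion causes no obstruction at all. The theorem also shows that being an \AH-algebra is a local property in this class. Approximate homogeneity is not a local property in general \cite{DE}.

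Theorem~\ref{thm:graph} gives the exact range of the conclusion of Kirchberg and R\o rdam. \emph{The algebra $A$ is an inductive limit of algebras $C_0(\Gamma,v)\otimes M_k$ if and only if it has property \textup{(iii)}, its ideals satisfy the UCT, and every subquotient has vanishing $K_0$ and torsion-free $K_1$.} An ideal-preserving zero homotopy makes every subquotient contractible, so it implies these conditions. For Question~\ref{q1} we obtain
\[
\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iv)}\Rightarrow\text{(iii)},
\]
and none of the three arrows can be reversed (Theorem~\ref{thm:question}). We do not determine when the spaces can be chosen of dimension at most $d$, for a given $d\ge2$.

Our method differs from that of \cite{KR05}. We build an \AH-algebra with prescribed ideal lattice and $K$-theory, and then apply Kirchberg's classification theorem. Three ingredients are adapted from earlier work: connecting maps made from point evaluations along paths \cite{Ror}, arcs in the ideal lattice \cite{GabeAF}, and approximation of the ideal lattice by finite sublattices \cite{DM,BGSW}.

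Section~2 fixes notation and states the classification theorem in the form that we need. In Section~3 we prove that our conditions are necessary, and we reduce the obstruction to a rational one. Section~4 shows how to realize $K$-theoretic data by finite complexes and \sh s. Section~5 contains the construction and the main theorems, and Section~6 contains the examples.

\section{Preliminaries}

Ideals are closed and two-sided. For separable nuclear \Cs s, strong pure infiniteness is the same as $\cO_\infty$-absorption \cite{KR02,TW}. It implies pure infiniteness, which means that every non-zero positive element is properly infinite, and which passes to ideals and quotients \cite{KR00}. A purely infinite \Cs{} has projectionless quotients if and only if it has no simple subquotient. Indeed, simple purely infinite algebras contain projections, and the ideal generated by a non-zero projection has a simple quotient. A separable purely infinite algebra with projectionless quotients is stable \cite[Theorem~4.24]{KR00}.

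Let $A$ be a separable \Cs, let $X$ be its primitive ideal space, and let $\cL$ be the lattice of open subsets of $X$. We write $A(W)$ for the ideal corresponding to $W\in\cL$. For a closed set $F$, let $\|a\|_F$ be the norm of $a$ in $A/A(X\setminus F)$, and put $\|a\|_x=\|a\|_{\overline{\{x\}}}$. The function $x\mapsto\|a\|_x$ is lower semicontinuous, the sets $\{x:\|a\|_x\ge t\}$ are compact for $t>0$, and $\|a\|_F=\max_{x\in F}\|a\|_x$ for $F\ne\emptyset$ \cite[\S3.3]{Dix}. We write $V\ll U$ if some compact set lies between the open sets $V$ and $U$. In that case there is a contraction $a\in A(U)$ with $\|a\|_x=1$ for all $x\in V$.

Let $\cF$ be the set of closed subsets of $X$, with the weakest topology that makes all the functions $F\mapsto\|a\|_F$ continuous. It is compact and metrizable, because a pointwise limit of $C^*$-seminorms is a $C^*$-seminorm. The union is a continuous operation on $\cF$.

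\begin{lemma}[cf.\ \cite{GabeAF}]\label{lm:arc}
If $A$ has no simple subquotient, then each $F\in\cF$ is the end point of a continuous increasing path $[0,1]\to\cF$ that starts at $\emptyset$.
\end{lemma}

\begin{proof}
Let $(a_j)$ be dense in the unit ball of $A$. The function $\nu(F')=\sum_j2^{-j}\|a_j\|_{F'}$ is continuous and strictly increasing on $\cF$. A maximal chain of closed subsets of $F$ is closed in $\cF$, since inclusion is a closed relation. So $\nu$ maps the chain homeomorphically onto a compact subset of $[0,\nu(F)]$ containing both end points. A gap in this subset would give two closed sets with no closed set strictly between them, and hence a simple subquotient.
\end{proof}

By a \emph{finite lattice} we mean a finite subset $\cU\subseteq\cL$ that contains $\emptyset$ and is closed under unions and intersections. Let $J(\cU)$ be the set of non-empty members of $\cU$ that are not unions of strictly smaller members. Each member of $\cU$ is the union of the $y\in J(\cU)$ that it contains. If $y\in J(\cU)$ lies in a union of members of $\cU$, then it lies in one of them.

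We regard $K$-theory as a functor $K$ from \Cs s to the stable $\infty$-category of modules over the ring spectrum $\KU$; see \cite{Bunke}. We have $\pi_iK(C)=K_i(C)$ and $K(\C)=\KU$. The functor is homotopy invariant and stable, sends extensions to fibre sequences, and preserves inductive limits. If $C$ satisfies the UCT, then $KK(C,D)=[K(C),K(D)]$, where brackets denote homotopy classes. For a finite pointed CW complex $Z$ with Spanier--Whitehead dual $\D Z$, it follows that $K(C_0(Z,*))\simeq\KU\otimes\D Z$, naturally in $Z$.

A \emph{diagram} is a functor from $\cL$ to $\KU$-modules. We also use diagrams of spectra. For $U\in\cL$ let $\Sp_U(W)$ be the sphere spectrum if $U\subseteq W$, and zero otherwise. Put $\KU_U=\KU\otimes\Sp_U$. Then $[\Sigma^i\KU_U,H]=\pi_iH(U)$ for each diagram $H$. The shifts of $\KU_U$ (or of $\Sp_U$) are called \emph{cells} with \emph{label} $U$. A diagram is \emph{finite} if it has a finite filtration whose subquotients are cells. Finite diagrams are compact objects, and every diagram is a filtered colimit of finite ones.

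A diagram $H$ is a \emph{cosheaf} if $H(\emptyset)=0$, if $H(U\cup V)$ is always the pushout of $H(U)\leftarrow H(U\cap V)\to H(V)$, and if $H$ takes increasing unions to colimits. Any increasing family of ideals $C(W)$, $W\in\cL$, in a \Cs{} $C$ defines a diagram $K_C(W)=K(C(W))$. The diagram $K_A$ is a cosheaf with countable homotopy groups.

The next statement combines results of Kirchberg, of Dadarlat and Meyer, and of Gabe. For the step involving finite spaces, see also \cite{Bunke2}.

\begin{proposition}\label{prop:class}
Let $A$ and $B$ be separable, nuclear, stable, $\cO_\infty$-absorbing \Cs s with primitive ideal space $X$, all of whose ideals satisfy the UCT. If $K_B\simeq K_A$, then $B\cong A$.
\end{proposition}

\begin{proof}
Choose finite lattices $\cU_1\subseteq\cU_2\subseteq\cdots$ containing $X$, whose union is a basis. Let $X_n$ be the finite $T_0$-space whose lattice of open sets is $\cU_n$. The universal property of ideal-related $E$-theory \cite[\S2]{DM} gives natural maps
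\[
E(X_n;C,D)\to[K_C|_{\cU_n},K_D|_{\cU_n}].
\]
As functors of $C$, both sides take extensions to long exact sequences and countable sums to products. They agree when $C$ is a copy of $\C$ placed at one point of $X_n$. These algebras generate the bootstrap class over $X_n$, which contains $B$ because the ideals of $B$ satisfy the UCT \cite[\S4]{DM}. So the map is bijective for $C=B$.

The given equivalence therefore defines an element of $\varprojlim E(X_n;B,A)$. It lifts to $E(X;B,A)$ by \cite[Theorem~3.2]{DM}. The lift induces isomorphisms $K_*(B(U))\to K_*(A(U))$ for $U\in\bigcup_n\cU_n$, and by continuity for all $U$. By the UCT it is invertible in each $E(B(U),A(U))$, so it is invertible by \cite[Theorem~3.10]{DM}. For separable nuclear algebras with primitive ideal space $X$, the theories $E(X)$ and $KK(X)$ agree \cite{GabeLift}. Finally, $KK(X)$-equivalent algebras in our class are isomorphic, by \cite{Kir} or \cite[Theorem~G]{GabeMem}.
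\end{proof}

\section{Local AH$_0$-algebras and rational $K$-theory}

\begin{definition}\label{def:induced}
A diagram is \emph{induced} if it is equivalent to $\KU\otimes G$ for a diagram of spectra $G$. It is \emph{locally induced} if every morphism into it from a finite diagram factors through an induced diagram. The rational $K$-theory of $A$ is \emph{locally gradable} if $K_A\otimes\Q$ is locally induced.
\end{definition}

The last condition belongs to linear algebra. Rational spectra are $\Z$-graded complexes of $\Q$-vector spaces, and rational $\KU$-modules are $\Z/2$-graded complexes. Tensoring with $\KU$ reduces the degrees modulo~$2$.

Filtered colimits of locally induced diagrams are locally induced, by compactness. The following result is the reason that torsion plays no role in our main theorem.

\begin{proposition}\label{prop:rational}
A diagram $H$ is locally induced if and only if $H\otimes\Q$ is.
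\end{proposition}

\begin{proof}
One direction holds because $H\otimes\Q$ is a filtered colimit of copies of $H$.

For the other, put $R=\KU\otimes\KU$, and let the $R$-module $I$ be the fibre of the multiplication $R\to\KU$. Tensoring with $H$ over the right-hand copy of $\KU$ gives a cofibre sequence
\[
\KU\otimes H\longrightarrow H\overset{o}{\longrightarrow}\Sigma I\otimes_{\KU}H .
\]
Every morphism from an induced diagram to $H$ factors through the first arrow. So a morphism $f\colon P\to H$ factors through an induced diagram if and only if $of=0$.

By Adams, Harris and Switzer \cite{AHS}, $\pi_*R$ is concentrated in even degrees, and
\[
\pi_0R=\{g\in\Q[w,w^{-1}]: g(k/l)\in\Z[1/kl]\text{ for all non-zero integers }k,l\}.
\]
The multiplication induces $g\mapsto g(1)$. Thus $\pi_0I$ consists of the $g$ with $g(1)=0$. Let $S$ be the multiplicative set of all $s\in\pi_0R$ with $s(1)=1$. If $g\in\pi_0I$ and $p$ is a prime, then $1-g^{p-1}\in S$, and
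\[
(1-g^{p-1})g=g-g^p\in p\,\pi_0I
\]
by Fermat's little theorem. So the torsion-free groups $\pi_*I[S^{-1}]$ are divisible. Hence $I[S^{-1}]$ is rational, and $I\to I[S^{-1}]$ factors through $I\otimes\Q$.

Now suppose that $H\otimes\Q$ is locally induced and that $P$ is finite. Then $of$ becomes zero in $\Sigma I\otimes_\KU H\otimes\Q$, and therefore in $\Sigma I[S^{-1}]\otimes_\KU H$. By compactness of $P$, we get $s\cdot of=0$ for some $s\in S$. But $o$ comes from an $R$-linear map $\KU\to\Sigma I$, and $s$ acts as the identity on the $R$-algebra $\KU$. So $of=s\cdot of=0$.
\end{proof}

We call $A$ a \emph{local \AH-algebra} if there are subalgebras $D_n\subseteq A$, each a finite direct sum of algebras $C_0(Z)\otimes M_k$, such that $\mathrm{dist}(a,D_n)\to0$ for all $a\in A$. Every separable \AH-algebra is one.

\begin{proposition}\label{prop:necessary}
Let $A$ be a separable, nuclear, local \AH-algebra. Then all ideals of $A$ satisfy the UCT, and $K_A$ is locally induced. If $A$ is purely infinite, then its quotients are projectionless.
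\end{proposition}

\begin{proof}
Put $D_n(W)=D_n\cap A(W)$. The map $D_n/D_n(W)\to A/A(W)$ is isometric, so $\mathrm{dist}(a,D_n(W))\to0$ for $a\in A(W)$. Thus ideals and quotients of $A$ are local \AH-algebras. A separable nuclear \Cs{} that is locally approximated by UCT subalgebras satisfies the UCT \cite{Dad}. An infinite projection in a quotient could be perturbed to an infinite projection in a quotient of some $D_n$, which is impossible. This proves the first and last claims.

We next show that $K_{D_n}$ is locally induced. It is a finite sum of diagrams of the form $W\mapsto K(C_0(Z^+\setminus Z^W))$, where the $Z^W$ are closed subsets of the one-point compactification $Z^+$ that decrease with $W$. Embed $Z^+$ in $[0,1]^{\mathbb N}$. For a closed set $T\subseteq Z^+$, let $T_j\subseteq[0,1]^j$ be the union of the closed dyadic cubes of side $2^{-j}$ that meet the projection of $T$. Then $T=\varprojlim T_j$, and $T_j$ is a finite complex that increases with $T$. So our diagram is the colimit of the induced diagrams $W\mapsto\KU\otimes\D((Z^+)_j/(Z^W)_j)$.

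Let $C'_m$ be the algebra of convergent sequences $(a_n)_{n\ge m}$ in $A$, and let $C_m$ be the subalgebra where $a_n\in D_n$ for all $n$. In both algebras, assign to $W$ the ideal of sequences in $A(W)$. With truncation as connecting maps, the limit of a sequence gives equivalences
\[
\operatorname{colim}K_{C_m}\simeq K_A\simeq\operatorname{colim}K_{C'_m}.
\]
A morphism $f\colon P\to K_A$, with $P$ finite, therefore lifts to some $K_{C_m}$. After increasing $m$, this lift agrees in $K_{C'_m}$ with the lift given by constant sequences. Evaluating at the index $m$ shows that $f$ factors through $K_{D_m}$, and hence through an induced diagram.
\end{proof}

\section{Labelled complexes and $^*$-homomorphisms}

\begin{definition}
A \emph{labelled complex} is a finite pointed CW complex $Z$, with based attaching maps, in which each cell $e\ne*$ carries a label $\ell(e)\in\cL$. We require that $e$ is attached to the base point and to cells whose labels contain $\ell(e)$. A point of $Z\setminus\{*\}$ carries the label of its open cell. For $V,W\in\cL$ put
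\[
Z_W=\{z\neq *:\ell(z)\subseteq W\},\qquad Z^{\ge V}=\{*\}\cup\{z:\ell(z)\supseteq V\}.
\]
A \sh{} $C_0(Z,*)\to C_0(Z',*)\otimes M_r$ is \emph{labelled} if it maps $C_0(Z_W)$ into $C_0(Z'_W)\otimes M_r$ for every $W$.
\end{definition}

Both $Z\setminus Z_W$ and $Z^{\ge V}$ are subcomplexes. Wedges and reduced suspensions of labelled complexes are labelled in the evident way. Put
\[
\D_Z(W)=\D\big(Z/(Z\setminus Z_W)\big),\qquad K_Z(W)=K(C_0(Z_W)).
\]
Then $K_Z\simeq\KU\otimes\D_Z$. The diagram $\D_Z$ is finite, with one cell $\Sigma^{-k}\Sp_{\ell(e)}$ for each $k$-cell $e$. A labelled \sh{} induces a morphism $K_Z\to K_{Z'}$.

There are no non-zero morphisms from shifts of $\Sp_U$ to $\Sp_V$ unless $V\subseteq U$. If $V\subseteq U$, then evaluation at $X$ identifies them with the stable stems. Induction on the cells therefore gives
\begin{equation}\label{eq:dual}
[\D_Z,\Sigma^{-i}\Sp_V]=\pi^s_i(Z^{\ge V}),\qquad
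[K_Z,\Sigma^{-i}\KU_V]=[K(C_0(Z^{\ge V},*)),\Sigma^{-i}\KU],
\end{equation}
where the second formula is proved in the same way as the first.

\begin{lemma}\label{lm:spaces}
Each finite diagram of spectra $G$ is equivalent to $\Sigma^m\D_Z$ for an even integer $m$ and a labelled complex $Z$ with the same labels as $G$.
\end{lemma}

\begin{proof}
We use induction on the number of cells. Write $G$ as the fibre of a morphism $G'\to\Sigma^k\Sp_V$, where $G'\simeq\Sigma^m\D_{Z'}$ has one cell fewer. Suspending $Z'$ makes $m$ as large as we like. By \eqref{eq:dual} and the Freudenthal suspension theorem, the morphism is then represented by a based cellular map $S^{m-k}\to(Z')^{\ge V}$. Attach a cell with label $V$ along this map to obtain $Z$.
\end{proof}

\begin{lemma}\label{lm:maps}
Let $Y$ and $Z$ be labelled complexes, and suppose that $Y$ is a suspension. For all large $i$, every morphism $K_Y\to K_{\Sigma^iZ}$ is induced by a labelled \sh{} $C_0(Y,*)\to C_0(\Sigma^iZ,*)\otimes M_r$, for some $r$.
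\end{lemma}

\begin{proof}
Let $T_i(Z)$ be the direct limit over $r$ of the sets of homotopy classes of such labelled \sh s. We show that the natural homomorphism $T_i(Z)\to[K_Y,K_{\Sigma^iZ}]$ is bijective for $i>\dim Y$. Suspending once, we may assume that the base point is the only $0$-cell of $Z$.

First let $Z=S^k$, with label $V$. The labelled \sh s are then the ones that factor through $C_0(Y^{\ge V},*)$, and $Y^{\ge V}$ is connected. For a finite connected complex $Y_0$, Segal's theorem (see \cite{Seg} and \cite[\S3]{DN}) identifies
\[
\varinjlim_r\,[C_0(Y_0,*),C_0(\R^j)\otimes M_r]
\]
with the reduced connective $K$-homology group $ku_j(Y_0)$. The natural map from this group to $KK(C_0(Y_0,*),C_0(\R^j))$ is bijective for $j>\dim Y_0$. With \eqref{eq:dual}, this proves the claim for spheres.

Now let $Z$ be obtained from $Z'$ by attaching a cell with label $V$ along $S^k\to Z'$, and give $S^k$ the label $V$. Then $C_0(Z,*)$ is the mapping cone of a labelled \sh{} $C_0(Z',*)\to C_0(S^k,*)$. So a space of labelled \sh s into matrices over $C_0(Z,*)$ is the homotopy fibre of the map between the corresponding spaces for $Z'$ and $S^k$. This gives an exact sequence of groups
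\[
T_{i+1}(Z')\to T_{i+1}(S^k)\to T_i(Z)\to T_i(Z')\to T_i(S^k).
\]
Its arrows are induced by labelled \sh s, so it maps to the corresponding exact sequence for $[K_Y,-]$. The five lemma completes the induction.
\end{proof}

The next two lemmas allow us to make labels small.

\begin{lemma}\label{lm:subdivide}
Let $H$ be a cosheaf, and let $G$ be a finite diagram of spectra with labels in a finite lattice $\cU$. Every morphism $G\to H$ factors through a finite diagram of spectra with labels in $J(\cU)$.
\end{lemma}

\begin{proof}
Let $H'$ be the left Kan extension of $H|_{J(\cU)}$ to $\cL$, taken in spectra. Thus $H'(U)$ is the colimit of the $H(y)$ over all $y\in J(\cU)$ with $y\subseteq U$. The map $H'(U)\to H(U)$ is an equivalence for $U=\emptyset$ and for $U\in J(\cU)$. Any other $U\in\cU$ is a union $U_1\cup U_2$ of smaller members. Its indexing poset is the union of the downward closed subsets belonging to $U_1$ and $U_2$, and their intersection belongs to $U_1\cap U_2$. So $H'(U)$, like $H(U)$, is a pushout. By induction, $H'\to H$ is an equivalence on all of $\cU$.

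It follows that $G\to H$ lifts to $H'$. Finally, $H'$ is a filtered colimit of finite diagrams with labels in $J(\cU)$.
\end{proof}

Let $Y$ be a labelled complex with labels in a finite set $J$. A \emph{shrinking} is an order preserving map $v\colon J\to\cL$ with $v(y)\ll y$ for all $y$. Let $Y^v$ be the complex $Y$ with each label $y$ replaced by $v(y)$. The inclusions $Y_W\subseteq Y^v_W$ induce a morphism $K_Y\to K_{Y^v}$.

\begin{lemma}\label{lm:shrink}
Let $H$ be a cosheaf. Every morphism $K_Y\to H$ factors through $K_{Y^v}$ for some shrinking $v$. Moreover, given finitely many compact sets, each covered by a specified subfamily of $J$, we can arrange that each is covered by the corresponding sets $v(y)$.
\end{lemma}

\begin{proof}
Write each $y$ as an increasing union of sets $u_k(y)\ll y$, and put $v_k(y)=\bigcup_{y'\subseteq y}u_k(y')$. Since $H(y)=\operatorname{colim}_kH(v_k(y))$, induction on the cells gives $[K_Y,H]=\varinjlim_k[K_{Y^{v_k}},H]$. Take $k$ large.
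\end{proof}

For graphs we need an algebraic version of Lemma~\ref{lm:subdivide}. Let $\Z_U=\pi_0\Sp_U$, a functor from $\cL$ to Abelian groups.

\begin{lemma}\label{lm:flat}
Let $H$ be a cosheaf for which all the maps $\pi_*H(V)\to\pi_*H(U)$ are injective, and let $\cU$ be a finite lattice. Then $\pi_iH|_\cU$ has a finite filtration with subquotients $\Z_y\otimes T_y$, $y\in J(\cU)$, where $T_y=\pi_iH(y)/\pi_iH(V)$ for some $V\subseteq y$. If the groups $T_y$ are torsion-free, then $\pi_iH|_\cU$ is a filtered colimit of finite sums of the functors $\Z_y$, $y\in J(\cU)$.
\end{lemma}

\begin{proof}
List $J(\cU)$ as $y_1,\dots,y_m$, with smaller sets first, and put $W_k=y_1\cup\dots\cup y_k$. Filter by the functors $U\mapsto\pi_iH(U\cap W_k)$. If $y_k\not\subseteq U$, then $U\cap W_k=U\cap W_{k-1}$. If $y_k\subseteq U$, then $U\cap W_k=(U\cap W_{k-1})\cup y_k$. By the pushout property, the $k$th subquotient at such a $U$ is $\pi_iH(y_k)/\pi_iH(y_k\cap W_{k-1})$. This proves the first claim.

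Functors on $J(\cU)$ are modules over the incidence ring of this poset, and that ring is the direct sum of the modules $\Z_y$. If the $T_y$ are torsion-free, then $\pi_iH|_{J(\cU)}$ is an iterated extension of flat modules, so it is flat. By Lazard's theorem \cite{Laz} it is a filtered colimit of finitely generated free modules. It remains to see that $\pi_iH|_\cU$ is the left Kan extension of this restriction. This holds for each $\Z_y\otimes T_y$, and it passes to extensions because Kan extension is right exact.
\end{proof}

\section{The main result: purely infinite AH$_0$-algebras}

Until Proposition~\ref{prop:model}, we assume that $A$ has no simple subquotient, and that $H$ is a cosheaf on $X$ with countable homotopy groups which satisfies one of the following conditions.
\begin{itemize}
\item[(I)] $H$ is locally induced.
\item[(II)] For all $V\subseteq U$, the cofibre of $H(V)\to H(U)$ has vanishing $\pi_0$ and torsion-free $\pi_1$.
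\end{itemize}
We construct an $\cO_\infty$-absorbing \AH-algebra $B$ with primitive ideal space $X$ and $K_B\simeq H$. Each connecting map will have two parts. One part carries the $K$-theory. The other is null-homotopic, and it is responsible for the ideal lattice and for pure infiniteness.

A \emph{block} is a labelled complex of the form $\Sigma Z$. In case (II) we require $Z$ to be a finite set, so that a block is a wedge of circles. A block is \emph{over} $\cU$ if its set of labels is exactly $J(\cU)$.

\begin{lemma}\label{lm:step}
Let $Y$ be a block, let $\varphi\colon K_Y\to H$ be a morphism, and let $\mathcal V\subseteq\cL$ be finite. Let finitely many elements of the groups $\pi_*H(U)$, $U\in\mathcal V$, be given. Then there are a finite lattice $\cU'\supseteq\mathcal V$, a block $Y'$ over $\cU'$, a morphism $\psi\colon K_{Y'}\to H$ and a labelled \sh{} $\alpha\colon C_0(Y,*)\to C_0(Y',*)\otimes M_r$ such that:
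\begin{enumerate}
\item[\textup{(a)}] $\psi\alpha_*=\varphi$;
\item[\textup{(b)}] $\alpha_*$ and $\varphi$ have the same kernel on $\pi_*K_Y(U)$ for $U\in\mathcal V$;
\item[\textup{(c)}] the given elements lie in the image of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any label in $J(\cU')$ that is missing from $Y'$ can be supplied by wedging on a circle on which $\psi$ is zero. So we ignore that requirement.

\emph{Case} (I). The kernels in (b) are finitely generated. Attach cells to $K_Y$ to kill their generators, and add one cell as a direct summand for each given element. This factors $\varphi$ through a finite diagram $P$, with the given elements in the image. By (I), the morphism $P\to H$ factors through some $\KU\otimes G$, and by compactness we may take $G$ finite. Choose $\cU'$ to contain $\mathcal V$ and the labels of $G$. By Lemma~\ref{lm:subdivide} we may replace $G$ by a finite diagram with labels in $J(\cU')$. Lemma~\ref{lm:spaces} and Bott periodicity give a labelled complex $Z'$ with $\KU\otimes G\simeq K_{\Sigma^iZ'}$ for all even $i\ge0$. Put $Y'=\Sigma^iZ'$ with $i$ large, and obtain $\alpha$ from Lemma~\ref{lm:maps}.

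\emph{Case} (II). Here $K_Y$ is a sum of cells of degree $-1$, and morphisms out of it are the same as natural transformations on $\pi_1$. The groups $\pi_0$ vanish for both $K_Y$ and $H$. Choose $\cU'$ to contain $\mathcal V$ and the labels of $Y$. The image of $\pi_1K_Y$ and the given elements generate a subfunctor of $\pi_1H|_{\cU'}$. Its values are finitely generated, so it is finitely presented. By Lemma~\ref{lm:flat}, its inclusion factors through a finite sum $\bigoplus_j\Z_{y_j}$ with $y_j\in J(\cU')$.

Let $Y'$ be a wedge of circles with labels $y_j$. The resulting map $\pi_1K_Y\to\pi_1K_{Y'}$ is an integer matrix. Its $(j,i)$ entry vanishes unless $y_j$ is contained in the label of the $i$th circle of $Y$. A diagonal \sh{} made from copies of the identity and the reflection of $C_0(\R)$ realizes this matrix, and it is labelled.
\end{proof}

\noindent\textbf{The stages.}
Fix open sets $O_n\ll O'_n$, $n\ge1$, such that whenever $x\in W\in\cL$ there is an $n$ with $x\in O_n$ and $O'_n\subseteq W$. Put $\ep_n=2^{-n-2}$. Stage $n$ of the construction consists of the following data.
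\begin{itemize}
\item A block $Y_n=\Sigma Z_n$ over a finite lattice $\cU_n$. We put $J_n=J(\cU_n)$.
\item A shrinking $v_n$ of $J_n$ and a morphism $\varphi_n\colon K_{Y_n^{v_n}}\to H$.
\item For each $y\in J_n$, a function $h_y(F)=\|a_y\|_F$ on $\cF$, where $a_y\in A(y)$ is a contraction with $\|a_y\|_x=1$ on $v_n(y)$. We also write $h_y(x)=\|a_y\|_x$.
\item An algebra $B_n=C_0(Y_n,*)\otimes M_{k_n}$ and a finite set $\cS_n$ of positive elements of $B_n$.
\end{itemize}
At stage $0$, the block is a point. For $n\ge1$ we shall have $O'_n\in\cU_n$ and
\begin{equation}\label{eq:coverO}
O_n\subseteq\bigcup\{v_n(y):y\in J_n,\ y\subseteq O'_n\}.
\end{equation}

Write elements of $B_n$ as functions $f(z,s)$ on $Z_n\times[0,1]$ that vanish when $z=*$ or $s\in\{0,1\}$. Put
\[
q_y(t;f)=\sup\{\|f(z,s)\|:z\in Z_n^{\ge y},\ s\le t\},\qquad
p_n(F;f)=\max_{y\in J_n}q_y(h_y(F);f).
\]
Let $B_n(W)$ be the kernel of the $C^*$-seminorm $p_n(X\setminus W;\,\cdot\,)$. We have $h_y(X\setminus W)=0$ if $y\subseteq W$, and $h_y(X\setminus W)=1$ if $v_n(y)\not\subseteq W$. Hence
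\begin{equation}\label{eq:sandwich}
C_0((Y_n)_W)\otimes M_{k_n}\ \subseteq\ B_n(W)\ \subseteq\ C_0((Y_n^{v_n})_W)\otimes M_{k_n}.
\end{equation}

The sets $\cS_n$ are chosen as follows. For each $m$, fix a dense sequence in $(B_m)_+$ that is closed under $f\mapsto(f-\delta)_+$ for rational $\delta>0$. Let $\cS_n$ contain the image of $\cS_{n-1}$ and the images of the first $n$ terms of these sequences for $m\le n$. Let it also contain, for each $y\in J_n$, a positive contraction $f_y\in C_0((Y_n)_y)\otimes M_{k_n}$ that has norm one at some point with label $y$.

\medskip\noindent\textbf{The connecting maps.}
Suppose that stage $n$ is given. We drop the index $n$, and we use primes for stage $n+1$. Choose $N$ such that
\begin{equation}\label{eq:modulus}
\|f(z,s)-f(z,s')\|<\ep\qquad\text{for }f\in\cS,\ z\in Z,\ |s-s'|\le3/N .
\end{equation}
Apply Lemma~\ref{lm:step} to $Y^v$ and $\varphi$. Let $\mathcal V$ consist of $\cU$, the set $O'_{n+1}$, and the open sets $\{x:h_y(x)>k/N\}$ for $y\in J$ and $0\le k<N$. As given elements take, for each $U\in\cU$, the first $n$ terms of a fixed enumeration of $\pi_0H(U)\cup\pi_1H(U)$. We obtain $\cU'$, $Y'$, $\psi$ and $\alpha$.

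By Lemma~\ref{lm:shrink}, $\psi$ factors through a morphism $\varphi'\colon K_{(Y')^{v'}}\to H$. We can arrange \eqref{eq:coverO} for $n+1$, and also
\begin{equation}\label{eq:coverh}
\{x:h_y(x)\ge\tfrac{k+1}N\}\subseteq\bigcup\big\{v'(y'):y'\in J',\ y'\subseteq\{x:h_y(x)>\tfrac kN\}\big\}
\end{equation}
for all $y\in J$ and $0\le k<N$. Choose the functions $h'_{y'}$ accordingly.

Let $\bar\alpha$ be $\alpha$ preceded by the reflection $s\mapsto1-s$, and put $\gamma=\alpha^{\oplus3}\oplus\bar\alpha^{\oplus2}$. Here and below, maps defined on $C_0(Y,*)$ are extended entrywise to $B_n$. By \eqref{eq:sandwich}, $\gamma$ maps $B_n(W)$ to functions supported in $Y'_W$. Taking $W=X\setminus\overline{\{x\}}$, we get
\begin{equation}\label{eq:gamma}
\|\gamma(f)(w)\|\le p_n(\overline{\{x\}};f)\qquad\text{whenever }w\in Y'\setminus\{*\}\text{ and }x\in\ell(w).
\end{equation}

For $y'\in J'$, choose a point $x_{y'}\in y'$ that lies in no smaller member of $\cU'$. Every member of $\cU'$ that contains $x_{y'}$ then contains $y'$. By the choice of $\mathcal V$,
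\begin{equation}\label{eq:generic}
h_y(x)\ge h_y(x_{y'})-1/N\qquad\text{for all }x\in y',\ y\in J .
\end{equation}
Let $c_{y'}$ be a path from $\emptyset$ to $\overline{\{x_{y'}\}}$ as in Lemma~\ref{lm:arc}. By \eqref{eq:gamma}, the open set
\[
\Omega_{y'}=\big\{w\in Y'_{y'}:\|\gamma(f)(w)\|<p_n(\overline{\{x_{y'}\}};f)+\ep\text{ for all }f\in\cS\big\}
\]
contains every point with label $y'$. Fix one such point $w_{y'}$. The sets $\Omega_{y'}$ cover $Y'\setminus\{*\}$. So we can choose continuous functions $\lambda_{y'}\colon Y'\to[0,1]$, compactly supported in $\Omega_{y'}$, with $\lambda_{y'}(w_{y'})=1$ and with $\max_{y'}\lambda_{y'}=1$ on the compact set where $\max_{f\in\cS}\|\gamma(f)(w)\|\ge\ep$. Put
\[
F_w=\bigcup_{y'\in J'}c_{y'}(\lambda_{y'}(w)),\qquad g_y(w)=(h_y(F_w)-1/N)_+\quad(y\in J).
\]
Each $g_y$ is continuous and vanishes near the base point. If $\lambda_{y'}(w)>0$, then $\ell(w)\subseteq y'$. So \eqref{eq:generic} gives
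\begin{equation}\label{eq:g}
g_y(w)\le h_y(x)\qquad\text{for all }x\in\ell(w).
\end{equation}

Choose finite sets $E_y\subseteq Z^{\ge y}$ such that for each $z\in Z^{\ge y}$ there is $z'\in E_y$ with $\|f(z,s)-f(z',s)\|<\ep$ for all $s$ and all $f\in\cS$. Define \sh s
\[
\xi_i(f)(w)=\bigoplus_{y\in J}\ \bigoplus_{z\in E_y}f\big(z,\tfrac iNg_y(w)\big)\quad(0\le i\le N),\qquad
\xi=\bigoplus_{i=1}^N\xi_i^{\oplus4^{N-i}} .
\]
For $f\in\cS$ we have
\begin{equation}\label{eq:xi}
\max_yq_y(g_y(w);f)-2\ep\le\|\xi(f)(w)\|\le\max_yq_y(g_y(w);f),
\end{equation}
and the upper bound holds for all $f\in B_n$. The connecting map is
\[
\beta_n=\gamma\oplus\xi^{\oplus2R}\colon B_n\to B_{n+1},
\]
where the integer $R\ge1$ is chosen in the next proof. This determines $k_{n+1}$. Square brackets around positive elements denote Cuntz classes.

\begin{lemma}\label{lm:estimates}
The map $\beta_n$ sends $B_n(W)$ into $C_0(Y'_W)\otimes M_{k_{n+1}}\subseteq B_{n+1}(W)$. The resulting morphism $K_{B_n}\to K_{Y'}$ is the composite $K_{B_n}\to K_{Y^v}\overset{\alpha_*}{\to}K_{Y'}$. If $R$ is large enough, then for all $f\in\cS$:
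\begin{enumerate}
\item[\textup{(a)}] $\big|\,\|\beta_n(f)(w)\|-p_n(F_w;f)\big|\le3\ep$ for all $w\in Y'$;
\item[\textup{(b)}] $p_n(F;f)-3\ep\le p_{n+1}(F;\beta_n(f))\le p_n(F;f)$ for all $F\in\cF$;
\item[\textup{(c)}] $2[(\beta_n(f)-6\ep)_+]\le[\beta_n(f)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w\ne*$ lies outside $Y'_W$. Then $\ell(w)$ meets $X\setminus W$, so \eqref{eq:g} and \eqref{eq:xi} give $\|\xi(f)(w)\|\le p_n(X\setminus W;f)$. Thus $\xi$, like $\gamma$, maps $B_n(W)$ to functions supported in $Y'_W$. This remains true when the $g_y$ are replaced by $tg_y$, $0\le t\le1$. So $\xi$ induces the zero morphism of diagrams. Also $\gamma_*=3\alpha_*-2\alpha_*=\alpha_*$. This proves the first two claims and the second inequality in (b).

(a). By \eqref{eq:modulus} and \eqref{eq:xi},
\[
p_n(F_w;f)-3\ep\le\|\xi(f)(w)\|\le p_n(F_w;f).
\]
Moreover $\|\gamma(f)(w)\|\le p_n(F_w;f)+\ep$. Indeed, if $\|\gamma(f)(w)\|\ge\ep$, then $\lambda_{y'}(w)=1$ for some $y'$, so that $w\in\Omega_{y'}$ and $x_{y'}\in F_w$. Together these estimates give (a). They also give
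\begin{equation}\label{eq:dom}
\|\gamma(f)(w)\|\le\|\xi(f)(w)\|+4\ep .
\end{equation}

(b). Fix $y\in J$. If $h_y(F)<1/N$, then $q_y(h_y(F);f)\le\ep$. Otherwise choose $k$ with $(k+1)/N\le h_y(F)<(k+2)/N$. By \eqref{eq:coverh}, $F$ meets some $v'(y')$ with $h_y(x_{y'})>k/N$. Then $h'_{y'}(F)=1$ and $g_y(w_{y'})\ge h_y(F)-3/N$. Hence
\[
p_{n+1}(F;\beta_n(f))\ge\|\xi(f)(w_{y'})\|\ge q_y(h_y(F);f)-3\ep .
\]
Now take the maximum over $y$.

(c). We have $\|\xi_i(f)-\xi_{i-1}(f)\|<\ep$, so $[(\xi_i(f)-\ep)_+]\le[\xi_{i-1}(f)]$. Since $\xi_0=0$, our choice of multiplicities gives
\[
4[(\xi(f)-\ep)_+]\le[\xi(f)].
\]
By \eqref{eq:dom}, $(\gamma(f)-5\ep)_+$ lies in the ideal of $C_0(Y',*)\otimes\mathcal K$ generated by $(\xi(f)-\ep)_+$. So we can choose $R$ such that $[(\gamma(f)-6\ep)_+]\le R[(\xi(f)-\ep)_+]$ for all $f\in\cS$. Then
\[
2[(\beta_n(f)-6\ep)_+]\le6R[(\xi(f)-\ep)_+]\le2R[\xi(f)]\le[\beta_n(f)].\qedhere
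\]
\end{proof}

This completes the construction. Put $B=\varinjlim(B_n,\beta_n)$ and $B(W)=\varinjlim B_n(W)$.

\begin{lemma}\label{lm:ideals}
The map $W\mapsto B(W)$ is an isomorphism from $\cL$ onto the ideal lattice of $B$, and $K_B\simeq H$.
\end{lemma}

\begin{proof}
Let $p(F;b)$ be the norm of $b$ in $B/B(X\setminus F)$. Suppose that $b$ is the image of $f\in\cS_n$. The norm $p(F;b)$ is the limit of the corresponding norms at the finite stages, so Lemma~\ref{lm:estimates}(b) gives
\begin{equation}\label{eq:limit}
0\le p_n(F;f)-p(F;b)\le3\sum_{m\ge n}\ep_m\qquad\text{for all }F\in\cF .
\end{equation}
Such elements $b$ are dense in $B_+$, and each of them comes from $\cS_n$ for all large $n$. In particular $p(\,\cdot\,;b)$ is continuous on $\cF$, being a uniform limit of continuous functions.

Let $I$ be an ideal of $B$. Its preimage in $B_{n+1}$ consists of the functions that vanish on a closed set $T_n\subseteq Y_{n+1}$. Let $F_n$ be the closure of $\bigcup_{w\in T_n}F_w$. For $b$ and $f$ as above,
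\[
\|b+I\|=\sup_{w\in T_n}\|\beta_n(f)(w)\|,\qquad p_n(F_n;f)=\sup_{w\in T_n}p_n(F_w;f).
\]
Lemma~\ref{lm:estimates}(a) and \eqref{eq:limit} now show that $p(F_n;b)\to\|b+I\|$. If $F$ is a cluster point of $(F_n)$ in $\cF$, then $p(F;b)=\|b+I\|$ for a dense set of positive $b$. Thus $I=B(X\setminus F)$.

The map $W\mapsto B(W)$ is clearly order preserving. Suppose that $x\in W\setminus W'$. By \eqref{eq:coverO} there are $n\ge1$ and $y\in J_n$ with $x\in v_n(y)$ and $y\subseteq W$. The element $f_y\in\cS_n$ lies in $B_n(W)$, and $p_n(X\setminus W';f_y)=1$. By \eqref{eq:limit}, its image lies in $B(W)$ but not in $B(W')$. So the map is an order isomorphism.

The morphisms $K_{B_n}\to K_{Y_n^{v_n}}\to H$ are compatible up to homotopy, by Lemmas~\ref{lm:step}(a) and \ref{lm:estimates}. They therefore give a morphism $K_B=\operatorname{colim}K_{B_n}\to H$. At each $U\in\bigcup_n\cU_n$ it is injective on homotopy groups by Lemma~\ref{lm:step}(b), and surjective by Lemma~\ref{lm:step}(c). Every open set is an increasing union of such sets $U$, and both diagrams are cosheaves. So the morphism is an equivalence.
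\end{proof}

\begin{lemma}\label{lm:pi}
The algebra $B$ is stable and $\cO_\infty$-absorbing.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:estimates}(c), the image $b'$ of any element of any $\cS_n$ satisfies $2[b']\le[b']$. Let $b\in B_+$, and let $\delta>0$ be rational. Choose $b'$ with $\|b-b'\|<\delta$, coming from one of our dense sequences. Then $(b'-\delta)_+$ comes from the same sequence, and
\[
2[(b-2\delta)_+]\le2[(b'-\delta)_+]\le[(b'-\delta)_+]\le[b].
\]
So $B$ is purely infinite. It has no simple subquotient by Lemma~\ref{lm:ideals}, so it is stable.

Each $\beta_n$ extends to a unital map $C(Y_n)\otimes M_{k_n}\to C(Y_{n+1})\otimes M_{k_{n+1}}$. The limit of these maps contains $B$ as an ideal, so it maps unitally to the multiplier algebra $\mathcal M(B)$. Since $\beta_n=\alpha^{\oplus3}\oplus\bar\alpha^{\oplus2}\oplus\xi^{\oplus2R}$, the constant matrices that commute with its image contain a unital copy of $M_2\oplus M_3$. Hence $B$ is approximately divisible. A separable, nuclear, stable, approximately divisible, purely infinite \Cs{} absorbs $\cO_\infty$ \cite[Theorem~9.1]{KR02}.
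\end{proof}

We have proved the following.

\begin{proposition}\label{prop:model}
Let $X$ be the primitive ideal space of a separable \Cs{} with no simple subquotient. Let $H$ be a cosheaf on $X$ with countable homotopy groups that satisfies \textup{(I)} or \textup{(II)}. Then there is a stable, $\cO_\infty$-absorbing inductive limit $B$ of algebras $C_0(Y_n,*)\otimes M_{k_n}$ that has primitive ideal space $X$ and satisfies $K_B\simeq H$. The $Y_n$ are finite connected CW complexes, and in case \textup{(II)} they are wedges of circles.
\end{proposition}

\begin{theorem}\label{thm:main}
For a separable, nuclear, strongly purely infinite \Cs{} $A$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $A$ is the inductive limit of a sequence of algebras $C_0(Y_n,*)\otimes M_{k_n}$, where the $Y_n$ are finite connected CW complexes.
\item[\textup{(b)}] $A$ is an \AH-algebra.
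\item[\textup{(c)}] $A$ is a local \AH-algebra.
\item[\textup{(d)}] The quotients of $A$ are projectionless, the ideals of $A$ satisfy the UCT, and the rational $K$-theory of $A$ is locally gradable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) $\Rightarrow$ (b) $\Rightarrow$ (c). Propositions~\ref{prop:necessary} and \ref{prop:rational} give (c) $\Rightarrow$ (d).

Assume (d). Then $A$ is stable and has no simple subquotient, and $K_A$ is locally induced by Proposition~\ref{prop:rational}. Apply Proposition~\ref{prop:model} with $H=K_A$. The ideals of the resulting algebra $B$ satisfy the UCT, so $A\cong B$ by Proposition~\ref{prop:class}.
\end{proof}

\begin{theorem}\label{thm:graph}
For a separable, nuclear, strongly purely infinite \Cs{} $A$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $A$ is the inductive limit of a sequence of algebras $C_0(\R)^{\oplus m_n}\otimes M_{k_n}$.
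\item[\textup{(b)}] $A$ is the inductive limit of a sequence of algebras $C_0(\Gamma_n,v_n)\otimes M_{k_n}$, where the $(\Gamma_n,v_n)$ are finite connected pointed graphs and the connecting maps are injective.
\item[\textup{(c)}] $A$ is an \AH-algebra with spaces of dimension at most one.
\item[\textup{(d)}] The quotients of $A$ are projectionless, and the ideals of $A$ satisfy the UCT. For all ideals $I\subseteq I'$, we have $K_0(I'/I)=0$ and $K_1(I'/I)$ is torsion-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (a), (b) or (c), Proposition~\ref{prop:necessary} shows that the quotients of $A$ are projectionless and that its ideals satisfy the UCT.

(a) $\Rightarrow$ (b). Replace each algebra by its image in $A$. The image is $C_0(\Gamma,v)\otimes M_k$ for a closed subset $\Gamma$ of a wedge of circles. It contains no non-zero projection, so $\Gamma$ is connected, and hence is a graph.

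(b) $\Rightarrow$ (c) is clear.

(c) $\Rightarrow$ (d). The algebra $I'/I$ is the closure of an increasing union of finite sums of algebras $C_0(Z)\otimes M_k$ with $\dim Z\le1$. For such $Z$, the group $K_1(C_0(Z))=\check H^1_c(Z;\Z)$ is torsion-free. The group $K_0(C_0(Z))=C_c(Z,\Z)$ vanishes, because $I'/I$ is projectionless. Now pass to the limit.

(d) $\Rightarrow$ (a). The cosheaf $K_A$ satisfies (II). Apply Propositions~\ref{prop:model} and \ref{prop:class}.
\end{proof}

\section{Applications}

We begin with cases in which the obstruction vanishes. Let $\mathcal Q$ be the universal UHF-algebra.

\begin{corollary}\label{cor:cases}
Let $A$ be separable, nuclear and $\cO_\infty$-absorbing, with projectionless quotients, and suppose that its ideals satisfy the UCT. Then $A$ is an \AH-algebra if and only if $A\otimes\mathcal Q$ is. It is an \AH-algebra in each of the following cases.
\begin{enumerate}
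\item[\textup{(a)}] $K_*(I)\otimes\Q\to K_*(A)\otimes\Q$ is injective for every ideal $I$. This holds, for example, if all $K_*(I)$ are torsion groups.
\item[\textup{(b)}] The ideals of $A$ are totally ordered.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main}, since $K_{A\otimes\mathcal Q}\simeq K_A\otimes\Q$.

Put $H=K_A\otimes\Q$. A morphism to $H$ from a finite diagram with labels in $\cU$ factors through the left Kan extension of $H|_\cU$. So it suffices to show that $H|_\cU$ is induced for each finite lattice $\cU$. As functors to $\Q$-vector spaces, $\pi_0H|_\cU$ and $\pi_1H|_\cU$ have projective dimension at most one. In case (a) they are projective by Lemma~\ref{lm:flat}, and in case (b) the incidence algebra of $\cU$ is hereditary. Resolve both by sums of the functors $\Z_U\otimes\Q$. This exhibits $H|_\cU$ as the cofibre of a morphism between sums of rational cells of degrees $0$ and $1$. The morphism preserves the degree and is given by rational matrices, so it is induced from a morphism of diagrams of spectra.
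\end{proof}

\begin{proposition}\label{prop:R}
There is a stable, $\cO_\infty$-absorbing inductive limit $\cR$ of algebras $C_0(\R)^{\oplus m}\otimes M_k$ that has ideal lattice $[0,1]$ and is $KK$-equivalent to $C_0(\R)$.
\end{proposition}

\begin{proof}
Let $X$ be the primitive ideal space of $\A$. Put $H(W)=\Sigma^{-1}\KU$ for all $W\ne\emptyset$, with identity maps between these values, and put $H(\emptyset)=0$. Since $\cL$ is totally ordered, $H$ is a cosheaf. It satisfies (II), so Proposition~\ref{prop:model} applies. The $KK$-equivalence comes from the UCT.
\end{proof}

For example, $\cR\otimes\cO_3$ is an \AH-algebra by Corollary~\ref{cor:cases}. It is not a limit of algebras over graphs, since its $K_1$-group is $\Z/2$.

The next result answers Question~\ref{q2}.

\begin{proposition}\label{prop:twist}
Let $C$ be the stable continuous-trace algebra over $S^3$ whose Dixmier--Douady class generates $H^3(S^3;\Z)$. Then $A=C\otimes\cR$ is separable, nuclear, stable and $\cO_\infty$-absorbing. Its quotients are projectionless and its ideals satisfy the UCT, but it is not an \AH-algebra.
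\end{proposition}

\begin{proof}
The algebra $A$ is an inductive limit of continuous-trace algebras. So its ideals satisfy the UCT, and its quotients contain no infinite projections. As $A$ is purely infinite, its quotients are projectionless.

Choose a chart around a point $p\in S^3$, with $p$ as origin, and put $T_i=(0,1)^i\times\{0\}^{3-i}$ for $0\le i\le3$. Each $T_i\cup T_{i+1}$ is locally closed and contains $T_i$ as a closed subset. For a $C(S^3)$-algebra $D$, consider two natural maps
\[
\delta_1,\delta_3\colon K_*(D(T_0))\to K_{*+1}(D(S^3\setminus\{p\})).
\]
Here $\delta_1$ is the boundary map. The map $\delta_3$ is the composite of the three boundary maps leading from $T_0$ to $T_3$, followed by the map induced by the open inclusion $T_3\subseteq S^3\setminus\{p\}$.

For $D=C$, both groups are infinite cyclic. The map $\delta_3$ is an isomorphism, because $C$ is trivial over the chart and over $S^3\setminus\{p\}$. The map $\delta_1$ is an isomorphism, because $K_*(C)=0$ \cite{Ros}. The same then holds for $D=A$, so $\delta_3=\pm\delta_1$ there.

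Suppose that $A$ is the closure of an increasing union of finite sums $A_n$ of algebras $C_0(Z)\otimes M_k$. The image $D_n$ of $C(S^3)\otimes A_n$ in $A$ is again such a sum, and it is a $C(S^3)$-subalgebra. For large $n$ there is $u\in K_*(D_n(T_0))$ that maps to a generator of $K_*(A(T_0))$ and satisfies $\delta_3u=\pm\delta_1u$.

The Chern character gives the groups $K_*(D_n(T))\otimes\Q$ a grading by cohomological degree, in which $\delta_i$ has degree $i$. Write $u=\sum_ju_j$ as a finite sum of homogeneous components. Then $\delta_3u_j=\pm\delta_1u_{j+2}$ for all $j$. The images $\bar u_j\in K_*(A(T_0))\otimes\Q$ satisfy the same relations, and for $A$ both $\delta_1$ and $\delta_3$ are injective. So $\bar u_j=0$ if and only if $\bar u_{j+2}=0$. Only finitely many $\bar u_j$ are non-zero, so all of them vanish. This contradicts the choice of $u$.
\end{proof}

Over every proper open subset of $S^3$, this algebra is isomorphic to the \AH-algebra $C(S^3)\otimes\cR$. So the obstruction is a global one.

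It remains to compare properties (i) and (ii) of Question~\ref{q1}.

\begin{lemma}\label{lm:contractible}
A separable, nuclear, $\cO_2$-absorbing \Cs{} $A$ with no simple subquotient is contractible.
\end{lemma}

\begin{proof}
We first contract $\cF$ through maps that preserve finite unions, including the empty union. Let $(a_j)$ be dense in $A$, and fix $n$. For $x\in X$ put
\[
N_x=\{x':\|a_j\|_{x'}>\|a_j\|_x-1/n\text{ for all }j\le n\}.
\]
Choose a contraction $b_x\in A(N_x)$ with $\|b_x\|_{x'}=1$ on an open neighbourhood $V_x$ of $x$. Choose also a path $c_x$ from $\emptyset$ to $\overline{\{x\}}$ as in Lemma~\ref{lm:arc}. Cover each of the compact sets $\{x:\|a_j\|_x\ge k/n\}$, for $j\le n$ and $k\ge1$, by finitely many sets $V_x$ with $x$ in that set. Put
\[
\Theta_n^t(F)=\bigcup_xc_x(t\|b_x\|_F),\qquad0\le t\le1,
\]
where $x$ runs over the finitely many points used. These maps preserve finite unions, and for $j\le n$ we have
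\[
\|a_j\|_{\Theta_n^t(F)}\le\|a_j\|_F+1/n,\qquad\|a_j\|_{\Theta_n^1(F)}\ge\|a_j\|_F-1/n .
\]
Join $\Theta_n^1$ to $\Theta^1_{n+1}$ by the path $\Theta_n^1\cup\Theta_{n+1}^t$, followed by the path $\Theta_n^{1-t}\cup\Theta_{n+1}^1$. These paths tend uniformly to the identity as $n\to\infty$. Concatenate them, starting with $\Theta_1^t$. This gives a continuous map $\Psi\colon[0,1]\times\cF\to\cF$ such that $\Psi_0\equiv\emptyset$, $\Psi_1=\mathrm{id}$, and each $\Psi_t$ preserves finite unions.

Put $u_a(t,x)=\|a\|_{\Psi_t(\overline{\{x\}})}$. Then $\|a\|_{\Psi_t(F)}=\sup_{x\in F}u_a(t,x)$. If $\overline{\{x_n\}}\to F$ in $\cF$, then $F$ is the set of limits of the sequence $(x_n)$. By compactness of $\cF$, it follows that $u_a$ is lower semicontinuous on $[0,1]\times X$. It also follows that every sequence in $\{u_a>\delta\}$, where $\delta>0$, has a subsequence with a limit in $\{u_a>0\}$. So
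\[
\Phi(U)=\{(t,x):\Psi_t(\overline{\{x\}})\cap U\ne\emptyset\}
\]
defines a map from the ideal lattice of $A$ to that of $C([0,1],A)$ which preserves suprema and the relation $\ll$.

Any such map into the ideal lattice of a separable, nuclear, $\cO_\infty$-absorbing algebra is induced by a \sh{} \cite[Theorem~6.1]{GabeO2}. We obtain a path of endomorphisms $\rho_t$ of $A$ such that $\rho_0=0$ and $\rho_1(I)$ generates $I$ for each ideal $I$. As $A$ is stable and $KK(X;A,A)=0$, the map $\rho_1$ is asymptotically unitarily equivalent to $\mathrm{id}_A$ \cite[Theorem~F]{GabeMem}. The unitary group of $\mathcal M(A)$ is connected, so $\rho_1$ is homotopic to $\mathrm{id}_A$.
\end{proof}

\begin{theorem}\label{thm:question}
In Question~\textup{\ref{q1}} we have \textup{(i)} $\Rightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(iv)} $\Rightarrow$ \textup{(iii)}, and none of these implications can be reversed.
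\end{theorem}

\begin{proof}
The first and last implications are observed in \cite{KR05}. Under (ii), the quotients are projectionless, and the six-term sequence shows that all ideals are $KK$-contractible. So Theorem~\ref{thm:graph} gives (iv). Proposition~\ref{prop:twist} shows that (iii) does not imply (iv), and Proposition~\ref{prop:R} shows that (iv) does not imply (ii).

For the last example, let $I_s$, $0\le s\le1$, be the ideals of $\A$. This algebra is stable and $\cO_2$-absorbing, and it has an automorphism $\theta$ with $\theta(I_s)=I_{s^2}$ \cite[Propositions~6.1 and 6.3]{KR05}. Put $D=\A\oplus\A$. Using stability, define embeddings $\varphi_n\colon D\to\A$ by
\[
\varphi_n(a,b)=a\oplus b\quad(n\text{ odd}),\qquad\varphi_n(a,b)=a\oplus\theta(b)\quad(n\text{ even}).
\]
Let
\[
A=\{(d,(b_n)):d\in D,\ b_n\in\A,\ \|b_n-\varphi_n(d)\|\to0\}.
\]
This is an extension of $D$ by $c_0(\mathbb N)\otimes\A$. So it is nuclear, has no simple subquotient, and absorbs $\cO_2$ \cite{TW}. In particular it is stable. All its quotients are contractible by Lemma~\ref{lm:contractible}.

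Suppose that $(\rho_t)$ is an ideal-preserving zero homotopy of $A$. It induces endomorphisms $\bar\rho_t$ of $D$ and $\rho_t^{(n)}$ of the $n$th copy of $\A$. Apply $\rho_t$ to $(d,(\varphi_n(d)))$. The result lies in $A$, so
\[
\|\bar\rho_t(d)\|=\lim_n\|\rho_t^{(n)}\varphi_n(d)\|\qquad\text{for all }d\in D .
\]
The kernel of $\rho_t^{(n)}\varphi_n$ belongs to the family $\{I_s\oplus I_s\}$ for odd $n$, and to the family $\{I_{s^2}\oplus I_s\}$ for even $n$. Both families are closed under pointwise convergence of the quotient norms, since they are continuous images of the compact space of ideals of $\A$. So the kernel of $\bar\rho_t$ belongs to both families, and it is therefore $0$ or $D$. Thus each $\bar\rho_t$ is either isometric or zero. This is impossible for a continuous path from $0$ to $\mathrm{id}_D$.
\end{proof}

\end{document}
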